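\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\large\bf Existence and uniqueness of an equilibrium with limited participation\\ and general preferences}\\[1em]
Claude. Autonomous unpublished manuscript
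\end{center}
\vskip .3in

Existence theorems for continuous-time economies with limited stock market participation have required logarithmic, power, or exponential utility. We treat any number of agents with arbitrary utility functions whose absolute risk aversion is bounded above and away from zero. Dividends and incomes may be unbounded, non-Markovian, and discontinuous. If the endowment of each non-exponential agent has an independent Brownian component, however small, then there is exactly one Radner equilibrium, on any finite horizon, and sunspots do not create others. Without the Brownian components, an equilibrium still exists once the agents can observe sunspots. Sunspots can be indispensable: we construct a Brownian economy that has no equilibrium in its own filtration, and in each of whose sunspot equilibria the annuity price jumps on the toss of a fair coin.

\section{Introduction}

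We consider an exchange economy in which every agent trades an annuity, while only one agent may trade the stock. The agents receive uninsurable incomes and value both running and terminal consumption. We ask whether an equilibrium exists, and whether it is unique, when the utility functions do not belong to a parametric family.

Basak and Cuoco~\cite{BC} formulated the continuous-time limited participation model and solved it with a logarithmic constrained agent. Hugonnier~\cite{H} and Prieto~\cite{P} keep that assumption, and Chabakauri~\cite{C} studies power utilities numerically. Weston~\cite{W}, whose model is our starting point, replaces the bank account by an annuity and proves existence for two exponential agents. Guasoni, Larsen, and Leoni~\cite{GLL} prove existence in the bank account model for two agents with the same power utility and relative risk aversion below one. They point out that no general existence result is available for incomplete Brownian economies, a problem that goes back to Cuoco and He~\cite{CH}.

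The wider literature on such economies is similarly restricted. The existence theorems of Christensen, Larsen, and Munk~\cite{CLM}, Kardaras, Xing, and \v Zitkovi\'c~\cite{KXZ}, Xing and \v Zitkovi\'c~\cite{XZ}, Weston and \v Zitkovi\'c~\cite{WZ}, and Escauriaza, Schwarz, and Xing~\cite{ESX} concern exponential agents. For such agents the distribution of wealth has no effect on prices, and equilibrium reduces to a backward equation. For other preferences, prices and the wealth distribution determine each other. One then faces a coupled, multidimensional forward-backward system (FBSDE) with no monotonicity.

We prove three results about this problem. The main one, Theorem~\ref{thm:main}, gives existence and uniqueness when the endowments of the non-exponential agents have nondegenerate Brownian components. It needs no smallness, Markov, or gross substitutes condition. Theorem~\ref{thm:weak} drops the Brownian components and obtains an equilibrium with sunspots, in the sense of Cass and Shell~\cite{CS}. Theorem~\ref{thm:example} shows that existence can fail if one has neither the Brownian components nor sunspots. To our knowledge, Theorem~\ref{thm:main} is the first global existence and uniqueness theorem for an incomplete Brownian economy with general wealth effects.

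The key step is an a priori estimate: in every equilibrium, the saving rates and the logarithm of the annuity price are bounded by a constant. We also use that an annuity share is a perfect substitute for a permanent unit of income. Holdings and income therefore combine into one state variable, and noise in incomes regularizes the wealth distribution even though holdings have finite variation.

Several of our tools come from elsewhere. Short-time solvability of FBSDEs is due to Antonelli~\cite{A}. Continuing the solution with a gradient bound is the method of Delarue~\cite{D}; see Ma et al.~\cite{MWZZ} and Fromm and Imkeller~\cite{FI} for random coefficients. Our gradient bound adapts a standard heat kernel argument, a version of which appears in \cite[Section 4]{WZ}. Frankel and Pauzner~\cite{FP} discovered that Brownian shocks can remove indeterminacy in a model of sectoral choice. The proof of Theorem~\ref{thm:weak} follows the weak solution approach of Antonelli and Ma~\cite{AM} and Carmona, Delarue, and Lacker~\cite{CDL}. Theorem~\ref{thm:example} has two discrete-time relatives. Harris, Reny, and Robson~\cite{HRR} show that dynamic games may need public randomization, and Cr\`es, Markeprand, and Tvede~\cite{CMT} show that prices in incomplete markets may have to be discontinuous functions of the shocks.

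We retain two features of~\cite{W}: there is a single (representative) stockholder, and utility is finite on the whole real line. Trade in the stock among heterogeneous stockholders and utilities on a half-line are not covered.

Section~\ref{sec:model} describes the economy, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:impl} draws some consequences. All proofs are in Section~\ref{sec:proofs}.

\section{Model set-up}\label{sec:model}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\sF,(\sF_t)_{t\in[0,T]},\bP)$ that satisfies the usual conditions. We assume that $\sF=\sF_T$ is countably generated up to null sets.

An \emph{extension} is a probability space with a filtration $(\sG_t)$ satisfying the usual conditions, together with a measure-preserving map onto $\Omega$ under which $\sF_t\subseteq\sG_t$ and
\begin{equation}\label{eq:ext}
\E[\zeta\,|\,\sG_t]=\E[\zeta\,|\,\sF_t]\quad\text{for all }\zeta\in L^1(\sF),\ t\in[0,T].
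\end{equation}
The extra information in an extension consists of sunspots: it is of no use in forecasting fundamentals. The original space is an extension of itself, and the definitions below apply on any extension. We write $\E_t$ for $\E[\,\cdot\,|\,\sG_t]$, and $\nu$ for Lebesgue measure on $[0,T]$ plus a unit mass at $T$. Consumption plans that agree $\nu\otimes\bP$-a.e.\ are identified.

\medskip\noindent{\bf The financial market.}
There is one share each of an annuity and a stock. They pay dividends $\nu(dt)$ and $D_t\,\nu(dt)$. A \emph{price system} is a pair $(A,S)$ of adapted c\`adl\`ag processes such that $A>0$, $A_->0$, $A_T=1$, $S_T=D_T$, and $S/A$ is a semimartingale.

\medskip\noindent{\bf Economic agents.}
There are $I\ge2$ agents, of whom only agent $1$ may hold the stock. Agent $i$ starts with $\theta_{i,0-}\in\R$ annuity shares, where $\sum_i\theta_{i,0-}=1$, and with $\psi_{i,0-}:=1_{\{i=1\}}$ stock shares. She receives the income $\ell_{i,t}\,\nu(dt)$. The \emph{endowments} are
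\[
e_1:=D+\ell_1,\qquad e_i:=\ell_i\quad(i\ge2).
\]

\begin{assumption}\label{asm:e}
The processes $D,\ell_1,\dots,\ell_I$ are $(\sF_t)$-adapted and c\`adl\`ag, with constant initial values. For each $k>0$ there is a constant $K_k$ such that each of these processes $Z$ satisfies
\[
\E\big[e^{k|Z_s-Z_t|}\,\big|\,\sF_t\big]\le K_k,\qquad 0\le t\le s\le T.
\]
\end{assumption}

Examples include bounded processes, It\^o processes with bounded coefficients, L\'evy processes with bounded jumps, and their sums. Agent $i$ maximizes
\begin{equation}\label{eq:utility}
\E\Big[\int_0^Tu_i(t,c_t)\,dt+U_i(c_T)\Big].
\end{equation}
Primes on utility functions denote derivatives in consumption.

\begin{assumption}\label{asm:u}
The functions $u_i':[0,T]\times\R\to(0,\infty)$ and $U_i':\R\to(0,\infty)$ are continuous. There is $M\ge1$ such that $|\log u_i'(t,c)-\log U_i'(c)|\le M$, and such that each of the functions $m=u_i'(t,\cdot)$ and $m=U_i'$ satisfies
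\[
\frac{\tilde c-c}{M}\le\log m(c)-\log m(\tilde c)\le M(\tilde c-c),\qquad c<\tilde c.
\]
\end{assumption}

This holds for any discounted utility whose absolute risk aversion lies between two positive constants. On a compact interval, such a utility can equal any $C^2$ function with $U'>0>U''$. We normalize the utilities to vanish at $c=+\infty$, so that $u_i'/M\le-u_i\le Mu_i'$, and likewise for $U_i$. Agent $i$ is called \emph{exponential} if $\log U_i'$ is affine and $u_i'(t,c)/U_i'(c)$ does not depend on $c$.

\begin{definition}
Given a price system, $(\theta,\psi,c)$ is \emph{admissible} for agent $i$ if:
\begin{enumerate}
\item $\theta$ and $\psi$ are bounded and predictable, and $\psi=0$ when $i\ge2$;
\item $c$ is progressively measurable and $\int_0^T|c_t|\,dt<\infty$;
\item $W:=\theta+\psi S/A$ satisfies $c_T=W_T+\ell_{i,T}$ and
\begin{equation}\label{eq:sf}
dW=\psi\,d(S/A)+\frac{\theta+\psi D+\ell_i-c}{A}\,dt,\qquad W_0=\theta_{i,0-}+\psi_{i,0-}\frac{S_0}{A_0}.
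\end{equation}
\end{enumerate}
\end{definition}

Equation~\eqref{eq:sf} is the usual self-financing condition with the annuity as num\'eraire. In this form it does not require $A$ to be a semimartingale. Boundedness of positions is the convention of~\cite{W}. The bound may depend on the strategy, so it is not a borrowing limit.

\medskip\noindent{\bf Equilibrium.}

\begin{definition}
A \emph{Radner equilibrium with limited participation}, or \emph{equilibrium}, is a price system together with admissible strategies $(\theta_i,\psi_i,c_i)$, $1\le i\le I$, such that:
\begin{enumerate}
\item each agent's strategy maximizes~\eqref{eq:utility} among her admissible strategies;
\item $\sum_i\theta_i=1$, $\psi_1=1$, and $\sum_ic_i=1+\sum_ie_i$.
\end{enumerate}
\end{definition}

\section{Main results}\label{sec:results}

Our forward variable is the cash flow $X_i:=\theta_i+e_i$. Our backward variable $p_i$ is agent $i$'s marginal utility of an annuity share. For $(t,x,p)\in[0,T]\times\R^I\times(0,\infty)^I$, consider
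\begin{equation}\label{eq:static}
A\,u_i'(t,c_i)=p_i\quad(1\le i\le I),\qquad\sum_ic_i=\sum_ix_i.
\end{equation}
The $i$th equation makes $c_i$ an increasing function of $\log A-\log p_i$ with slopes in $[1/M,M]$. Hence \eqref{eq:static} has a unique solution $(\mathsf A,\mathsf c)(t,x,p)$. It is continuous, and $\log\mathsf A$ and $\mathsf c$ are Lipschitz in $(x,\log p)$, uniformly in $t$.

The equilibrium system on an interval $[t_0,T]$ is
\begin{equation}\label{eq:fbsde}
\begin{split}
X_{i,t}&=X_{i,t_0}+e_{i,t}-e_{i,t_0}+\int_{t_0}^t\frac{X_{i,s}-c_{i,s}}{A_s}\,ds,\\
p_{i,t}&=\E_t\Big[U_i'(X_{i,T})+\int_t^T\frac{p_{i,s}}{A_s}\,ds\Big],\\
(A_t,c_t)&=(\mathsf A,\mathsf c)(t,X_t,p_t)\ \text{ for }t<T,\qquad (A_T,c_T)=(1,X_T).
\end{split}
\end{equation}
An \emph{initial value} is a $\sG_{t_0}$-measurable vector $X_{t_0}$ with all exponential moments. A \emph{solution} is an adapted c\`adl\`ag pair $(X,p)$, with $p$ positive and integrable, that satisfies~\eqref{eq:fbsde} and for which the integral in the first line is a bounded process. We write $\xi_i:=p_i/A$. Thus $\xi_{i,t}=u_i'(t,c_{i,t})$ for $t<T$, and $\xi_{i,T}=U_i'(c_{i,T})$.

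\begin{theorem}\label{thm:char}
Let Assumptions~\ref{asm:e} and~\ref{asm:u} hold, and fix an extension. Each solution of~\eqref{eq:fbsde} on $[0,T]$ with $X_{i,0}=\theta_{i,0-}+e_{i,0}$ defines an equilibrium. Its annuity price is $A$, its consumption plans are $c_i$, its annuity holdings are $\theta_i=X_i-e_i$, and
\begin{equation}\label{eq:S}
S_t=\frac1{\xi_{1,t}}\,\E_t\int_{[t,T]}\xi_1D\,d\nu.
\end{equation}
Every equilibrium arises in this way. Moreover, $|\log A|$ and $|c_i-X_i|$ are bounded by a constant that is the same for all equilibria.
\end{theorem}

The next assumption says that the non-exponential agents bear some permanent Brownian risk.

\begin{assumption}\label{asm:noise}
There is a set $J\subseteq\{1,\dots,I\}$, containing every non-exponential agent, with the following property. The filtration $(\sF_t)$ is the usual augmentation of the one generated by an $\R^J$-valued Brownian motion $B$ and an independent, complete, right-continuous filtration $(\sH_t)$, and
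\[
e_i=\eta_i+1_{\{i\in J\}}\sum_{j\in J}\int_0^\cdot\Sigma_{ij,s}\,dB_{j,s}.
\]
Here $\eta$ and the $J\times J$ matrix $\Sigma$ are $(\sH_t)$-progressively measurable, and $\Sigma$ and $\Sigma^{-1}$ are bounded.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asm:e}, \ref{asm:u}, and~\ref{asm:noise}, there is exactly one equilibrium on the original space. It is also the only equilibrium on every extension.
\end{theorem}

\begin{remark}
Take any economy that satisfies Assumptions~\ref{asm:e} and~\ref{asm:u}, and add $\eps B_i$ to $\ell_i$, where the $B_i$ are new independent Brownian motions. Theorem~\ref{thm:main} applies for every $\eps>0$. If all agents are exponential, then Assumption~\ref{asm:noise} holds with $J=\emptyset$. The economy of~\cite{W} is the case $I=2$, $J=\emptyset$, $\ell_1=\ell_2=0$, with an It\^o dividend.
\end{remark}

The remaining theorems describe what happens without Assumption~\ref{asm:noise}.

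\begin{theorem}\label{thm:weak}
Under Assumptions~\ref{asm:e} and~\ref{asm:u}, an equilibrium exists on some extension.
\end{theorem}

\begin{theorem}\label{thm:example}
There is a two-agent economy satisfying Assumptions~\ref{asm:e} and~\ref{asm:u}, with a Brownian filtration and continuous Gaussian endowments, that has no equilibrium on the original space. More precisely, there are constants $\tau\in(0,T)$ and $k_0\in(0,1)$ such that every equilibrium on every extension satisfies
\[
A_{\tau-}=1,\qquad A_\tau=\frac1{1+k_0\zeta},
\]
where $\zeta$ is independent of $\sF$ and $\bP(\zeta=1)=\bP(\zeta=-1)=\frac12$.
\end{theorem}

\section{Equilibrium implications}\label{sec:impl}

\subsection{Absence of bubbles}
Prices in the logarithmic model of~\cite{BC} contain bubbles~\cite{H}, whereas those constructed in~\cite{W} do not. Theorem~\ref{thm:char} extends the second conclusion to every equilibrium of every economy considered here, with or without sunspots. The stock price is the present value~\eqref{eq:S}. In addition,
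\[
A_t=\frac1{\xi_{i,t}}\,\E_t\int_{[t,T]}\xi_i\,d\nu\qquad\text{for every }i.
\]

\subsection{Comparison with a Pareto efficient economy}
Uniqueness in Theorem~\ref{thm:main} does not come from a hidden restriction on preferences. Remark~\ref{rem:continuum} gives a deterministic economy, satisfying Assumptions~\ref{asm:e} and~\ref{asm:u}, with a continuum of equilibria. All of them are Pareto efficient. Once its agents face independent Brownian income risks of any positive size, there is only one equilibrium.

\subsection{Constant coefficients}
Suppose that the filtration is generated by an $I$-dimensional Brownian motion $B$, and that $e_t=e_0+\mu t+\Sigma B_t$ with $\Sigma$ constant and invertible. Then $(\sH_t)$ can be taken trivial, so the function $V$ in the proof of Theorem~\ref{thm:main} is deterministic. Consequently, $\log A_t$ and $c_t$ are deterministic functions of $(t,X_t)$, Lipschitz in $X_t$. The equilibrium is recursive, and its state is the current distribution of cash flows.

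\section{Proofs}\label{sec:proofs}

Assumptions~\ref{asm:e} and~\ref{asm:u} are in force throughout. By~\eqref{eq:ext}, the bounds of Assumption~\ref{asm:e} hold on every extension. Unless stated otherwise, $C$ denotes a constant that depends only on $I$, $M$, $(K_k)$, and an upper bound for $T$. Its value may vary. For a solution of~\eqref{eq:fbsde}, we set
\[
Y_i:=p_i/U_i'(X_i).
\]

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$, with the same dependence as $C$, such that every solution of~\eqref{eq:fbsde}, on any interval $[t_0,T]$ and any extension, satisfies
\[
|\log A|\le C_0,\qquad|c_i-X_i|\le C_0,\qquad Y\in Q:=[1/C_0,C_0]^I.
\]
\end{lemma}

\begin{proof}
The bounds are trivial at $T$. By right-continuity, it suffices to prove them a.s.\ for a fixed $t<T$.

\medskip\noindent{\it A lower bound for $A$.}
For each $i$,
\begin{equation}\label{eq:Alow}
A_t=\frac{p_{i,t}}{u_i'(t,c_{i,t})}\ge e^{-M}\,\E_t\Big[\frac{U_i'(X_{i,T})}{U_i'(c_{i,t})}\Big].
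\end{equation}
Since $\sum_ic_i=\sum_iX_i$ at all times, we have $\sum_i(X_{i,T}-c_{i,t})=\sum_i(e_{i,T}-e_{i,t})=:\Delta$. In each state, some agent therefore has $X_{i,T}-c_{i,t}\le|\Delta|$, and her ratio in~\eqref{eq:Alow} is at least $e^{-M|\Delta|}$. Summing over $i$ and using Jensen's inequality gives
\[
IA_t\ge e^{-M}\,\E_t\big[e^{-M|\Delta|}\big]\ge1/C.
\]

\noindent{\it An upper bound for $p_i$.}
We drop the index $i$. For $s\ge t$, let $w_s:=X_t+e_s-e_t$, which is what the agent would consume if she stopped trading at $t$. The process $\phi:=X-w$ is bounded, $\phi_t=0$, and $A\,d\phi=(\phi+w-c)\,ds$. The process $m:=p+\int_t^\cdot\xi\,ds$ is a martingale, and
\begin{equation}\label{eq:pphi}
d(p\phi)=\phi\,dm+\xi(w-c)\,ds.
\end{equation}
When $1+c-w\ge0$, Assumption~\ref{asm:u} gives $\xi\le e^{2M}U'(w)e^{-(1+c-w)/M}$. So in all cases,
\begin{equation}\label{eq:pointwise}
\xi\le C\,U'(w)+\xi(w-c).
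\end{equation}
In particular, $\xi(w-c)$ is bounded below by the integrable process $-CU'(w)$. We localize in~\eqref{eq:pphi}, use that $p\phi$ is of class (D), and apply Fatou's lemma to obtain
\[
\E_t\int_t^T\xi(w-c)\,ds\le\E_t[p_T\phi_T]=\E_t[\xi_T(c_T-w_T)].
\]
Integrating~\eqref{eq:pointwise} against $\nu$ now yields
\[
p_t=\E_t\int_{[t,T]}\xi\,d\nu\le C\,\E_t\int_{[t,T]}U'(w)\,d\nu\le C\,U'(X_t).
\]

\noindent{\it The remaining bounds.}
The two estimates give $u_i'(t,c_{i,t})=p_{i,t}/A_t\le CU_i'(X_{i,t})$. Hence $c_{i,t}-X_{i,t}\ge-C$ for all $i$. These differences sum to zero, so $|c_{i,t}-X_{i,t}|\le C$. It follows that $Y_{i,t}/A_t=u_i'(t,c_{i,t})/U_i'(X_{i,t})\in[1/C,C]$. Combined with $A_t\ge1/C$ and $Y_{i,t}\le C$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
{\it A solution defines an equilibrium.}
Each $p_i$ is a strictly positive supermartingale, so $p_{i,-}>0$. Thus $A$ is c\`adl\`ag with $A_->0$. Lemma~\ref{lem:apriori} shows that $\xi_i$ and $\xi_1D$ have moments of all orders, uniformly in time. Let $q$ be the c\`adl\`ag version of $\E_t\int_{[t,T]}\xi_1D\,d\nu$. Then
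\[
m_i:=p_i+\int_0^\cdot\xi_i\,ds\qquad\text{and}\qquad n:=q+\int_0^\cdot\xi_1D\,ds
\]
are square-integrable martingales, and $Z:=S/A=q/p_1$ is a semimartingale. So $(A,S)$ is a price system. By~\eqref{eq:static} and~\eqref{eq:fbsde}, the strategies $(\theta_i,1_{\{i=1\}},c_i)$ are admissible and clear the markets.

Let $(\theta,\psi,c)$ be any admissible strategy of agent $i$, and recall that $\psi=0$ unless $i=1$. Comparing jumps in~\eqref{eq:sf} shows that $\theta=W_--\psi Z_-$. Therefore,
\begin{align*}
d(p_iW)&=W_-\,dp_i+\psi\big(p_{i,-}\,dZ+d[p_i,Z]\big)+\xi_i(\theta+\psi D+\ell_i-c)\,dt\\
&=\theta\,dp_i+\psi\,dq+\xi_i(\theta+\psi D+\ell_i-c)\,dt\\
&=\theta\,dm_i+\psi\,dn+\xi_i(\ell_i-c)\,dt.
\end{align*}
The stochastic integrals are martingales, and $p_{i,T}W_T=\xi_{i,T}(c_T-\ell_{i,T})$. So $\int\xi_i(c-\ell_i)\,d\nu$ is integrable with mean $\E[p_{i,0}W_0]$, whatever the strategy. It follows that $\E\int\xi_i(c-c_i)\,d\nu=0$. Since $\xi_i$ is the marginal utility of $c_i$, concavity shows that $c_i$ is optimal.

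\medskip\noindent{\it An equilibrium defines a solution.}
Take an equilibrium, set $X_i:=\theta_i+e_i$, and let $\xi_i$ be the marginal utility of $c_i$. Not trading yields finite expected utility. Hence so does $c_i$, and $\E\int\xi_i\,d\nu<\infty$. Let $p_i$ be the c\`adl\`ag version of $\E_t\int_{[t,T]}\xi_i\,d\nu$.

Let $\beta$ be progressively measurable with $(1+A+|S|)\beta$ bounded, and put $\phi:=\int_0^\cdot\beta\,ds$. For $\eps\in\R$, the strategy $(\theta_i+\eps\phi,\psi_i,c_i+\eps\gamma)$ is admissible, where $\gamma:=\phi-A\beta1_{[0,T)}$ is bounded. By Assumption~\ref{asm:u} and dominated convergence, we may differentiate its utility at $\eps=0$. With Fubini's theorem, this gives
\[
0=\E\int\xi_i\gamma\,d\nu=\E\int_0^T\beta\,(p_i-\xi_iA)\,dt.
\]
Since $\beta$ is arbitrary, $p_i=\xi_iA$ a.e. By market clearing, $(A,c)=(\mathsf A,\mathsf c)(t,X,p)$ a.e.\ on $[0,T)$. For $A$, the identity holds at all $t<T$ by right-continuity, and we modify $c$ on a null set to achieve the same. As $\psi_i$ is constant, \eqref{eq:sf} reduces to the first line of~\eqref{eq:fbsde}. So $(X,p)$ is a solution, and Lemma~\ref{lem:apriori} gives the stated bounds.

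Finally, agent $1$ may use $(\theta_1,1+\eps\phi,c_1+\eps\gamma)$ with $\gamma:=\phi D-S\beta1_{[0,T)}$. Now $|\gamma|$ is at most a multiple of $1+|D|$, so Lemma~\ref{lem:apriori} and Assumption~\ref{asm:e} justify differentiation at $\eps=0$. We obtain $\E\int_0^T\beta(q-\xi_1S)\,dt=0$, and \eqref{eq:S} follows by right-continuity.
\end{proof}

We next solve the system on short intervals. For $y\in(0,\infty)^I$, evaluate $\mathsf A$ and $\mathsf c$ at $p_i=y_iU_i'(x_i)$, and set
\[
b_i(t,x,y):=(x_i-\mathsf c_i)/\mathsf A,\qquad F_i(t,x,y):=y_i/\mathsf A.
\]
Some agent has $\mathsf c_i\le x_i$, and some agent has $\mathsf c_i\ge x_i$. Hence $e^{-M}\min_iy_i\le\mathsf A\le e^M\max_iy_i$. For $y$ in a compact subset of $(0,\infty)^I$, it then follows from~\eqref{eq:static} that $\mathsf c-x$ is bounded. On such a set, $b$ and $F$ are therefore bounded and Lipschitz in $(x,y)$, uniformly in $t$.

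\begin{lemma}\label{lem:local}
There is a cube $Q'=[1/C_1,C_1]^I\supseteq Q$ and, for each $L\ge0$, there are constants $\delta(L)>0$ and $L'$ with the following property. On any extension, let $0<t-s\le\delta(L)$, let $X_s$ be an initial value, and let $G:\R^I\to Q$ be a $\sG_t$-measurable random function that is $L$-Lipschitz. Then the system
\begin{equation}\label{eq:local}
\begin{split}
X_r&=X_s+e_r-e_s+\int_s^rb(v,X_v,Y_v)\,dv,\\
Y_{i,r}&=\E_r\Big[G_i(X_t)\frac{U_i'(X_{i,t})}{U_i'(X_{i,r})}+\int_r^tF_i(v,X_v,Y_v)\frac{U_i'(X_{i,v})}{U_i'(X_{i,r})}\,dv\Big]
\end{split}
\end{equation}
has exactly one adapted c\`adl\`ag solution on $[s,t]$ with $Y\in Q'$. The solutions for two initial values satisfy $|Y_s-\tilde Y_s|\le L'|X_s-\tilde X_s|$.
\end{lemma}

\begin{proof}
Put $N_{r,v}:=\exp(M(1+|e_v-e_r|))$. Choose $K$ with $\E_r[N_{r,v}]\le K$ for all $r\le v$, and let $C_1:=2C_0K$. Consider the adapted c\`adl\`ag $Q'$-valued processes on $[s,t]$. They form a complete metric space under the norm $\|\cdot\|$ of uniform convergence in $(r,\omega)$. Given such a process $Y$, solve the first line of~\eqref{eq:local} path by path, and let $\Phi(Y)$ be the right side of the second line.

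Take $\delta\le1$ so small that $\delta|b|\le1$ and $\delta|F|\le C_0$ for $y\in Q'$. The ratio $R:=U_i'(X_{i,v})/U_i'(X_{i,r})$ then lies in $[1/N_{r,v},N_{r,v}]$, so $\E_r[R]\in[1/K,K]$. Hence $\Phi(Y)\in Q'$.

For two inputs and two initial values, Gronwall's inequality gives
\[
\|X-\tilde X\|\le C\big(\|X_s-\tilde X_s\|_\infty+\delta\|Y-\tilde Y\|\big).
\]
Since $\log U_i'$ is $M$-Lipschitz, we also have $|R-\tilde R|\le2MN_{r,v}\|X-\tilde X\|$. Therefore,
\[
\|\Phi(Y)-\tilde\Phi(\tilde Y)\|\le C(1+L)\big(\|X_s-\tilde X_s\|_\infty+\delta\|Y-\tilde Y\|\big).
\]
If $C(1+L)\delta\le\frac12$, then $\Phi$ is a contraction, and the fixed points satisfy $\|Y-\tilde Y\|\le L'\|X_s-\tilde X_s\|_\infty$ with $L':=2C(1+L)$. All of these estimates remain valid when the norms are restricted to an event in $\sG_s$. The events $\{|X_s-\tilde X_s|\le a\}$, $a\in\mathbb Q$, give the last claim.
\end{proof}

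\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, $C$ may also depend on the bounds for $\Sigma$ and $\Sigma^{-1}$. By independence, the following holds for $s\le r$:
\begin{quote}
$(*)$ If $\zeta$ is integrable and measurable for $\sH_T\vee\sigma(B_v-B_s:v\ge s)$, then $\E_r[\zeta]$ is measurable for $\sH_r\vee\sigma(B_v-B_s:s\le v\le r)$.
\end{quote}

Call $t_0\in[0,T]$ \emph{good} if there are $\sH_t$-measurable random functions $V(t,\cdot):\R^I\to Q$, $t\in[t_0,T]$, with two properties:
\begin{enumerate}
\item the least deterministic Lipschitz constants $L(t)$ of $V(t,\cdot)$ are bounded on $[t_0,T]$;
\item on every extension, for each $t\in[t_0,T]$ and each initial value $X_t$, the system~\eqref{eq:fbsde} has exactly one solution on $[t,T]$, and it satisfies $Y_t=V(t,X_t)$.
\end{enumerate}
The time $T$ is good, with $V_i(T,\cdot)=1$. By~\eqref{eq:ext}, a solution on the original space remains one on every extension. In view of Theorem~\ref{thm:char}, it is enough to show that $0$ is good.

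\medskip\noindent{\it Moving backward.}
Let $t_0$ be good and $L\ge L(t_0)$. We claim that $(t_0-\delta(L))^+$ is good. Fix $s\in[(t_0-\delta(L))^+,t_0)$ and an initial value $X_s$. Solve~\eqref{eq:local} on $[s,t_0]$ with $G=V(t_0,\cdot)$, and continue with the solution that starts from $(t_0,X_{t_0})$. This gives a solution on $[s,T]$. Conversely, any solution on $[s,T]$ has $Y_{t_0}=V(t_0,X_{t_0})$, and it has $Y\in Q$ by Lemma~\ref{lem:apriori}. Uniqueness therefore follows from Lemma~\ref{lem:local}.

For rational $x$, let $V(s,x)\in Q$ be the value of $Y_s$ when $X_s=x$. It is $\sH_s$-measurable, by $(*)$ applied to the Picard iterates in Lemma~\ref{lem:local}. By the last claim of that lemma, $V(s,\cdot)$ extends to an $L'$-Lipschitz function on $\R^I$. For a general initial value, $|Y_s-V(s,x)|\le L'|X_s-x|$ for all rational $x$, so $Y_s=V(s,X_s)$. This proves the claim.

It remains to bound $L(t)$ on a good interval $[t_0,T]$ by a constant $L^*$ that does not depend on $t_0$. Finitely many steps of length $\delta(L^*)$ then reach $0$.

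\medskip\noindent{\it Exponential agents.}
Let $j\notin J$, so that $U_j'(c)$ is a multiple of $e^{-\alpha c}$. Add a constant $a$ to $X_j$ and $c_j$, and multiply $p_j$ by $e^{-\alpha a}$. This maps solutions to solutions and leaves $Y$ unchanged. Thus $V(t,x)$ does not depend on $x_j$. From now on, we compare points $x,\tilde x$ that differ only in coordinates from $J$ and satisfy $|x-\tilde x|\le1$.

\medskip\noindent{\it A smoothing estimate.}
Fix $i$. Let $\sR_s$ be the set of $\sH_s$-measurable random functions $\rho$ on $\R^I$ such that $\rho(x)/U_i'(x_i)$ is bounded and Lipschitz, uniformly in $\omega$. Write $\|\rho\|$ for the least uniform bound on the absolute value of this ratio. For $t\le s$, define
\[
(\sT_{t,s}\rho)(x):=\E_t\big[\rho(x+e_s-e_t)\big].
\]
By $(*)$ and Assumptions~\ref{asm:e} and~\ref{asm:u}, $\sT_{t,s}\rho$ has a version in $\sR_t$. By continuity, the formula remains true for $\sF_t$-measurable $x$. Hence $\sT_{t,r}\sT_{r,s}=\sT_{t,s}$. We claim that, for $t<s$,
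\begin{equation}\label{eq:smooth}
|\sT_{t,s}\rho(x)-\sT_{t,s}\rho(\tilde x)|\le\frac{C\|\rho\|}{\sqrt{s-t}}\,U_i'(x_i)\,|x-\tilde x|.
\end{equation}
Indeed, condition on $\sH_T\vee\sF_t$. Then $\rho$ and $\eta$ are known, and $\int_t^s\Sigma\,dB$ is centered Gaussian with covariance eigenvalues in $[(s-t)/C,\,C(s-t)]$. Its density $\gamma$ satisfies $\int e^{M|y|}|\nabla\gamma(y)|\,dy\le C/\sqrt{s-t}$. Moving the shift $x-\tilde x$ from $\rho$ to $\gamma$ bounds the conditional difference by the right side of~\eqref{eq:smooth} times $e^{M|\eta_{i,s}-\eta_{i,t}|}$. This factor has $\E_t$-expectation at most $C$, by Assumption~\ref{asm:e} and the Cauchy--Schwarz inequality.

\medskip\noindent{\it The uniform Lipschitz bound.}
Set $\Pi_t(x):=V_i(t,x)U_i'(x_i)$. Fix $t\in[t_0,T)$ and $n\ge2$. Let $h:=(T-t)/n$ and $s_k:=t+kh$. Telescoping gives
\begin{equation}\label{eq:duhamel}
\Pi_t=\sT_{t,T}\Pi_T+\sum_{k=0}^{n-1}\sT_{t,s_k}\rho_k,\qquad\rho_k:=\Pi_{s_k}-\sT_{s_k,s_{k+1}}\Pi_{s_{k+1}}\in\sR_{s_k}.
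\end{equation}
The solution that starts from $(s_k,x)$ satisfies
\[
\Pi_{s_k}(x)=\E_{s_k}\Big[\Pi_{s_{k+1}}(X_{s_{k+1}})+\int_{s_k}^{s_{k+1}}\xi_i\,ds\Big].
\]
By Lemma~\ref{lem:apriori}, $\xi_i\le CU_i'(X_i)$ and $|X_s-x-(e_s-e_{s_k})|\le Ch$ on $[s_k,s_{k+1}]$. Hence
\[
\|\rho_k\|\le Ch\big(1+L(s_{k+1})\big).
\]
Now compare \eqref{eq:duhamel} at $x$ and $\tilde x$. For the first term, use that $\Pi_T(x)=U_i'(x_i)$ has a Lipschitz logarithm. For $k=0$, use the bound on $\|\rho_0\|$. For $k\ge1$, use~\eqref{eq:smooth}. Dividing by $U_i'(x_i)$, and using $V\in Q$, we obtain
\[
|V_i(t,x)-V_i(t,\tilde x)|\le Ch\big(1+L(s_1)\big)+C|x-\tilde x|\Big(1+\sum_{k=1}^{n-1}\frac{h\,(1+L(s_{k+1}))}{\sqrt{kh}}\Big).
\]
For $\lambda>0$, let $\Lambda:=\sup_{s\in[t_0,T]}e^{-\lambda(T-s)}L(s)<\infty$. Then $L(s_{k+1})\le\Lambda e^{\lambda(T-t)}e^{-\lambda kh}$, and
\[
\sum_{k\ge1}\frac{he^{-\lambda kh}}{\sqrt{kh}}\le\int_0^\infty\frac{e^{-\lambda r}}{\sqrt r}\,dr=\sqrt{\pi/\lambda}.
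\]
Letting $n\to\infty$ gives $L(t)\le C_2+C_2\Lambda e^{\lambda(T-t)}/\sqrt\lambda$, where $C_2$ depends on neither $\lambda$ nor $t_0$. With $\lambda:=4C_2^2$, this yields $\Lambda\le2C_2$. So $L^*:=2C_2e^{4C_2^2T}$ is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We use two known facts. Let $L^0$ be the Polish space of measurable paths on $[0,T)$ with the topology of convergence in Lebesgue measure.
\begin{enumerate}
\item[(a)] A sequence of nonnegative c\`adl\`ag supermartingales with bounded means has a subsequence that converges in law in $L^0$, and the limit has c\`adl\`ag paths (Meyer and Zheng~\cite[Theorem 4]{MZ}).
\item[(b)] Suppose that $(\zeta,\Gamma^n)\to(\zeta,\Gamma)$ in law in a product of Polish spaces, with a fixed first marginal. Then $\E[\Phi(\zeta,\Gamma^n)]\to\E[\Phi(\zeta,\Gamma)]$ for every bounded measurable $\Phi$ that is continuous in its second argument (Jacod and M\'emin~\cite{JM}). By truncation, boundedness of $\Phi(\zeta,\Gamma^n)$ in $L^2$ can replace boundedness of $\Phi$.
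\end{enumerate}

\noindent{\it Approximation.}
Adjoin an independent $I$-dimensional Brownian motion $B$, and replace $\ell_i$ by $\ell_i+B_i/n$. Assumption~\ref{asm:noise} holds with $\sH_t=\sF_t$, and Assumption~\ref{asm:e} holds uniformly in $n$. Let $(X^n,p^n)$ be the solution given by Theorem~\ref{thm:main}, with annuity holdings $\theta^n=X^n-e-B/n$. The constant in Lemma~\ref{lem:apriori} does not involve $\Sigma$, so we can choose it, and $Q$, independently of $n$. The $\theta^n$ are then uniformly Lipschitz in time, and the $p_i^n$ are positive supermartingales with bounded means.

Let $\zeta$ be a real random variable that generates $\sF$ up to null sets. By (a), along a subsequence,
\[
(\zeta,\theta^n,p^n,B/n)\to(\zeta,\theta,p,0)
\]
in law, with the uniform topology in the second and fourth coordinates. Disintegrating the limit law with respect to $\zeta$ realizes $(\theta,p)$ on the product of $\Omega$ and a path space. Let $\sG^0_r$ be generated by $\sF_r$ and the restriction of $(\theta,p)$ to $[0,r)$. Let $(\sG_t)$ be its usual augmentation.

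\medskip\noindent{\it Passing to the limit.}
For $\omega\in\Omega$ and paths $(\theta,p,\beta)$, set $X:=\theta+e(\omega)+\beta$, and let $Y$ be the projection of $(p_i/U_i'(X_i))_i$ onto $Q$. By dominated convergence, the functional
\[
\sum_i\int_0^T1\wedge|p_i-Y_iU_i'(X_i)|\,dt+1\wedge\sup_t\Big|\theta_t-\theta_{0-}-\int_0^tb(s,X_s,Y_s)\,ds\Big|
\]
is continuous in the paths. It vanishes at $(\theta^n,p^n,B/n)$, so by (b) it vanishes at $(\theta,p,0)$. Thus the limit satisfies the forward equation, and $p_i=Y_iU_i'(X_i)$ on $[0,T)$. We set $p_{i,T}:=U_i'(X_{i,T})$.

Let $r<r'\le T$. Let $\Phi$ be a bounded $\sF_r$-measurable variable times a bounded continuous function of $(\theta,p)|_{[0,r)}$, and let $H$ be bounded and $\sF$-measurable. The identities
\begin{gather*}
\E\big[\Phi\,(H-\E[H|\sF_r])\big]=0,\\
\E\Big[\Phi\int_r^{r'}\Big(Y_{i,s}U_i'(X_{i,s})-U_i'(X_{i,T})-\int_s^TF_i(v,X_v,Y_v)U_i'(X_{i,v})\,dv\Big)ds\Big]=0
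\end{gather*}
hold for each $n$, and the variables in them are bounded in $L^2$. By (b), they hold in the limit. A monotone class argument extends them to all bounded $\sG_r^0$-measurable $\Phi$, and in particular to bounded $\sG_t$-measurable $\Phi$ with $t<r$. Divide the second identity by $r'-r$ and let $r'\downarrow r$. Then let $r\downarrow t$ in both. The first identity becomes~\eqref{eq:ext}, and the second becomes the backward equation in~\eqref{eq:fbsde}. Theorem~\ref{thm:char} now gives an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We first prescribe the cash flow and the marginal utilities as functions of $z=\frac12\log(p_2/p_1)$, and then read off the preferences. The dynamics after $\tau$ will force $|z_\tau|\ge1$, while the dynamics before $\tau$ will force $z_{\tau-}=0$. The number $\tau\in(0,1]$ is fixed later. We set $T:=\tau+1$ and write $r=t-\tau\in[-1,1]$.

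\medskip\noindent{\it Auxiliary functions.}
Let $g$ be smooth and equal to $\log\cosh$ on $[-3,3]$, with $0\le g''\le1$, $g''$ compactly supported, and $\lambda:=\sup|g'|<1$. Put $k:=(1-\lambda)/4$. Below, $g$ and its derivatives are always evaluated at $z+kr$.

Let $f\in C^4(\R)$ be odd, with $f'(z)=((|z|-1)^+)^4$ for $|z|\le2$, $f'\ge1$ for $|z|\ge2$, and $f'$ constant for $|z|\ge3$. Thus $f$ vanishes exactly on $[-1,1]$. For $\eps\in(0,1]$, define
\begin{gather*}
\chi(r,z):=r+\eps r^2\tanh z+f(z),\qquad\sigma(r):=\eps(r^+)^{3/2},\\
P_1(r,z):=e^{-r-g-z},\qquad P_2(r,z):=e^{-r-g+z}.
\end{gather*}
Let $\kappa:=\sigma/\chi_z$ for $r>0$ and $\kappa:=0$ for $r\le0$. Let $\sL:=\partial_r+\kappa^2(\frac12\partial_{zz}+g'\partial_z)$. Direct computation gives
\begin{align*}
\sL P_i&=-aP_i,& a&:=1+kg'-\tfrac12\kappa^2\big(1-(g')^2-g''\big),\\
\sL\chi&=1+2\eps r\tanh z+R,& R&:=1_{\{r>0\}}\,\sigma^2\Big(\frac{\chi_{zz}}{2\chi_z^2}+\frac{g'}{\chi_z}\Big).
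\end{align*}
For $r>0$, and with $C$ independent of $\eps$,
\[
\eps r^2/C\le\chi_z\le C,\qquad|\chi_{zz}|\le C\chi_z^{3/4},\qquad|\chi_{zzz}|\le C\chi_z^{1/2}.
\]
These bounds are clear for $|z|\ge2$. For $|z|\le2$, put $d:=(|z|-1)^+$. Then $\chi_z$ is comparable to $\eps r^2+d^4$, while $|\chi_{zz}|\le C(\eps r^2+d^3)$ and $|\chi_{zzz}|\le C(\eps r^2+d^2)$. It follows that
\[
|R|\le C\sigma^2(\eps r^2)^{-5/4}=C\eps^{3/4}r^{1/2},\qquad|R_z|\le C\sigma^2(\eps r^2)^{-3/2}=C\eps^{1/2}.
\]
Let $a_0:=1+kg'$. The difference $a-a_0$ vanishes for $|z|\le2$. Elsewhere, it and its $z$-derivative are $O(\eps^2)$. So for small $\eps$, the functions $a$ and
\[
\gamma:=\chi-\sL\chi/a
\]
are continuous on $[-1,1]\times\R$. As $\eps\to0$, we have uniformly
\begin{gather*}
\gamma_z\to f'+kg''/a_0^2,\\
-\partial_z\log(aP_1)\to1+g'-kg''/a_0,\qquad\partial_z\log(aP_2)\to1-g'+kg''/a_0.
\end{gather*}
Each limit lies between two positive constants. Fix $\eps$ so small that the same is true of the three derivatives and of $a$.

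\medskip\noindent{\it The economy.}
Define marginal utilities by
\begin{align*}
u_1'(t,\gamma(r,z))&:=(aP_1)(r,z),&U_1'(\chi(1,z))&:=P_1(1,z),\\
u_2'(t,-\gamma(r,z))&:=(aP_2)(r,z),&U_2'(-\chi(1,z))&:=P_2(1,z).
\end{align*}
The function $\chi_z(1,\cdot)$ also lies between two positive constants. The differences $\gamma(r,z)-\chi(1,z)$ and $\log(aP_i)(r,z)-\log P_i(1,z)$ are bounded. Hence Assumption~\ref{asm:u} holds, with $M$ independent of $\tau$. Let the filtration be generated by a scalar Brownian motion $B$, and set
\[
D_t:=\int_0^t\sigma(s-\tau)\,dB_s,\quad\ell_1:=0,\quad\ell_2:=-1-D,\quad\theta_{1,0-}:=-\tau,\quad\theta_{2,0-}:=1+\tau.
\]
Assumption~\ref{asm:e} holds with constants independent of $\tau$. By uniqueness in~\eqref{eq:static},
\begin{equation}\label{eq:ex-static}
\mathsf A=\Lambda/a(r,z),\quad\mathsf c_1=\gamma(r,z)\qquad\text{when }x_1+x_2=0\text{ and }p=\Lambda P(r,z),\ \Lambda>0.
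\end{equation}

Take any equilibrium on any extension, and let $(X,p)$ be the corresponding solution. Then $X$ is continuous and $X_1+X_2=0$. The process $z:=\frac12\log(p_2/p_1)$ is a c\`adl\`ag semimartingale. By~\eqref{eq:ext}, $B$ is a $(\sG_t)$-Brownian motion.

\medskip\noindent{\it After time $\tau$.}
Fix $t_0\in(\tau,T)$. For $t\in[t_0,T]$, the inverse $\chi^{-1}(r,\cdot)$ is uniformly Lipschitz, and the equation
\begin{equation}\label{eq:ex-z}
d\hat z=(\kappa^2g')(r,\hat z)\,dt+\kappa(r,\hat z)\,dB
\end{equation}
has bounded Lipschitz coefficients. Put $\hat X_1=-\hat X_2:=\chi(r,\hat z)$ and $\hat p:=P(r,\hat z)$. By It\^o's formula, $d\hat X_1=a(\hat X_1-\gamma)\,dt+dD$ with bounded drift, and $\hat p_i+\int a\hat p_i\,dt$ is a martingale. In view of~\eqref{eq:ex-static}, this produces a solution of~\eqref{eq:fbsde} from any time in $[t_0,T]$ and any initial value whose coordinates sum to zero. It satisfies $\hat Y_t=V(t,\hat X_t)$, where
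\[
V_1(t,x):=\frac{P_1(r,\chi^{-1}(r,x_1))}{U_1'(x_1)},\qquad V_2(t,x):=\frac{P_2(r,\chi^{-1}(r,x_1))}{U_2'(-x_1)}.
\]
The function $V$ takes values in $Q$ by Lemma~\ref{lem:apriori}. It is therefore Lipschitz in $x$, with a constant $L$ that is uniform on $[t_0,T]$.

Suppose that $Y_t=V(t,X_t)$, as is true for $t=T$. Let $s:=\max(t_0,t-\delta(L))$. By the uniqueness in Lemma~\ref{lem:local}, $(X,p)$ agrees on $[s,t]$ with the explicit solution started from $(s,X_s)$. In particular, $Y_s=V(s,X_s)$. We iterate, and then let $t_0\downarrow\tau$. This shows that $z$ follows~\eqref{eq:ex-z} on $(\tau,T]$, with $X_1=\chi(r,z)$ and $p=P(r,z)$ there. By right-continuity,
\begin{equation}\label{eq:ex-tau}
X_{1,\tau}=f(z_\tau),\qquad p_\tau=P(0,z_\tau).
\end{equation}
The quadratic variation of $z$ is finite, so $\int_\tau^T\kappa^2(r,z_t)\,dt<\infty$. But $\kappa^2(r,z)\ge1/r$ when $|z|\le1$ and $r>0$. Right-continuity of $z$ therefore forces
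\begin{equation}\label{eq:ex-out}
|z_\tau|\ge1.
\end{equation}

\noindent{\it Before time $\tau$.}
On $[0,\tau]$ we have $D=0$. By Lemma~\ref{lem:apriori}, $X$ and $p$ are bounded there, and $|X_{1,\tau}|\le C\tau$ with $C$ independent of $\tau$ and of the equilibrium. Fix $\tau$ so that $C\tau\le f(2)$. Then $|z_\tau|\le2$ by~\eqref{eq:ex-tau}. The processes $p_i\exp(\int_0^\cdot ds/A)$ are martingales, so the inequalities $e^{-4}p_1\le p_2\le e^4p_1$ pass from $\tau$ to earlier times. Thus $|z|\le2$ on $[0,\tau]$.

Let $n(r):=\frac12(e^{(1-k)r},e^{(1+k)r})$. For $|z|\le2$,
\[
n\cdot P=1,\qquad n'\cdot P=1+k\tanh(z+kr)=a.
\]
Write $p=\Lambda P(r,z)$, so that $\Lambda=n\cdot p$. By~\eqref{eq:ex-static}, $\xi_i=aP_i$. With the martingales $m_i=p_i+\int_0^\cdot\xi_i\,ds$, we get
\[
d\Lambda=a(\Lambda-1)\,dt+n\cdot dm.
\]
So $(\Lambda-1)\exp(-\int_0^\cdot a\,ds)$ is a bounded martingale on $[0,\tau]$. It vanishes at $\tau$ by~\eqref{eq:ex-tau}. Hence $\Lambda=1$ and $A=1/a(r,z)$ on $[0,\tau]$.

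Set $\Delta:=X_1-r$. Then $\Delta_0=0$ and $\Delta_\tau=f(z_\tau)$. The equation $dX_1=a(X_1-\gamma)\,dt$ becomes
\[
d\Delta=(a\Delta-H)\,dt,\qquad H:=\eps(ar^2-2r)\tanh z+af(z).
\]
Consequently, $d(p_i\Delta)=-p_iH\,dt+\Delta\,dm_i$, and
\[
\E\big[(p_{2,\tau}-p_{1,\tau})f(z_\tau)\big]+\E\int_0^\tau(p_2-p_1)H\,dt=0.
\]
The difference $p_2-p_1$ has the same sign as $z$, and so does $H$ when $r<0$. Both terms are therefore nonnegative, and both must vanish. Thus $z=0$ on $[0,\tau)$ and $f(z_\tau)=0$. Together with~\eqref{eq:ex-out}, this gives $\zeta:=z_\tau\in\{-1,1\}$.

\medskip\noindent{\it The coin toss.}
We have shown that $A_{\tau-}=1$ and $A_\tau=1/(1+k_0\zeta)$, where $k_0:=k\tanh1$. Also, $p_{2,\tau-}=1$ and $p_{2,\tau}=1+\zeta\tanh1$. The jump of the martingale $m_2$ at $\tau$ has zero mean given $\sG_{\tau-}$, so $\E[\zeta\,|\,\sG_{\tau-}]=0$. The filtration $(\sF_t)$ is Brownian, so $\sF_\tau\subseteq\sG_{\tau-}$. For every bounded $\sF$-measurable $\Phi$, \eqref{eq:ext} then gives
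\[
\E[\Phi\zeta]=\E\big[\E[\Phi|\sF_\tau]\,\zeta\big]=0.
\]
Hence $\zeta$ is a fair coin independent of $\sF$. The original space carries no such variable, so it carries no equilibrium.
\end{proof}

\begin{remark}\label{rem:continuum}
Repeat the construction with $\sigma:=0$ and $\tau:=0$. The economy is then deterministic. For each constant $z\in[-1,1]$, the functions $X_{1,t}=-X_{2,t}=\chi(t,z)$ and $p_t=P(t,z)$ solve~\eqref{eq:fbsde} with $X_0=0$. The resulting equilibria are distinct, since $A_0=1/(1+k\tanh z)$. They are Pareto efficient, since $\xi_2/\xi_1=e^{2z}$ is constant.
\end{remark}

\end{document}
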